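\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf The Smallest Neutrino Mass in the Supersymmetric\\[1mm] Minimal Seesaw Model at Two Loops}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.8cm}

\begin{abstract}
With only two right-handed neutrinos, the seesaw mechanism leaves one neutrino massless at the tree level. In the supersymmetric case, its radiative mass has so far only been estimated, and a value of $10^{-10}$ to $10^{-8}~{\rm eV}$ has been attributed to the one-loop matching at the seesaw scale. We show that the latter contribution vanishes, and calculate the mass that is actually generated by supersymmetry breaking. For flavor-universal soft terms, we obtain the complete two-loop result in closed form, with arbitrary superpartner masses, trilinear couplings, CP-violating phases and $\tan\beta$. It does not depend explicitly on the seesaw scale. For normal mass ordering and $\tan\beta = 10$, it reads $m_1 \approx (1.8 - 2.4)\times 10^{-11}\,|F|~{\rm eV}$, where the function $F$ is given in terms of dilogarithms. The one-loop term induced by non-universal slepton masses is also given.
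\end{abstract}

\newpage

\section{Introduction}\label{sec:intro}

Oscillation experiments measure two neutrino mass-squared differences, but they say nothing about the smallest mass $m_{\rm L}$, which is $m_1$ for normal ordering (NO) and $m_3$ for inverted ordering (IO). The data admit $m_{\rm L} = 0$. In that case one has $m_2 \approx 8.61~{\rm meV}$ and $m_3 \approx 50.1~{\rm meV}$ for NO, or $m_1 \approx 49.2~{\rm meV}$ and $m_2 \approx 50.0~{\rm meV}$ for IO~\cite{Esteban}.

Such a spectrum is the tree-level prediction of the minimal seesaw model (MSM), which contains two heavy singlets~\cite{MSM}. Their Yukawa matrix $Y_\nu$ is $3\times 2$, so the coefficient $\kappa = Y_\nu M_{\rm R}^{-1} Y_\nu^{\rm T}$ of the dimension-five mass operator has a null vector. No symmetry protects this zero once the charged-lepton Yukawa couplings are switched on. The model therefore predicts a nonzero and calculable $m_{\rm L}$.

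In the Standard Model (SM), the mass first appears at two loops, through the exchange of two $W$ bosons~\cite{Petcov,BabuMa,Aparici}. The associated renormalization-group (RG) equation gives $m_{\rm L} \sim 10^{-13}~{\rm eV}$~\cite{DIS,XingZhang,ILZ}, whereas one-loop running gives nothing, even between the seesaw thresholds~\cite{Zhang}. Less is known in the Minimal Supersymmetric Standard Model (MSSM). Davidson, Isidori and Strumia~\cite{DIS} observed that supersymmetry (SUSY) must be broken for $m_{\rm L}$ to arise, and estimated $m_{\rm L} \sim 10^{-10}~{\rm eV}\,(\tan\beta/10)^4$. Their two-loop term is proportional to a function $f$ of the superpartner masses, which they describe as finite and of order one but do not give. To our knowledge it has not been given since. Later, Zhou~\cite{Zhou} argued that the supersymmetric one-loop matching at the seesaw scale already yields $m_1 \in [10^{-10}, 10^{-8}]~{\rm eV}$.

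In this paper, we replace these estimates by a calculation. We first show that the effect found in Ref.~\cite{Zhou} is absent. We then derive, for soft terms that are flavor-universal at the SUSY-breaking scale, the complete two-loop result
\begin{equation}
m_{\rm L} = \frac{y_\tau^4\,|F|}{(16\pi^2)^2}\; \overline{m} \;, \qquad \overline{m} \equiv |U_{\tau {\rm L}}|^2\, \Big|\sum_i m_i U_{\tau i}^2\Big| \;,
\label{eq:main}
\end{equation}
where $U$ is the lepton mixing matrix and $y_\tau = m_\tau/(v\cos\beta)$ with $v \approx 174~{\rm GeV}$. The flavor factor $\overline{m}$ is that of Ref.~\cite{DIS}. Our main result is the function $F$ in Eq.~(\ref{eq:F}). It holds for any $\tan\beta$, and its limit $\tan\beta \to \infty$ is the function $f$. Throughout we assume $M_W \ll \Lambda_{\rm SUSY} \ll \Lambda_{\rm SS}$, where $\Lambda_{\rm SUSY}$ stands for the superpartner and heavy Higgs masses and $\Lambda_{\rm SS}$ for the singlet masses. We neglect powers of the ratios of these scales, as well as $m_\tau^2/M_W^2$ and the Yukawa couplings $y_e$ and $y_\mu$.

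In Sec.~\ref{sec:one}, we examine the one-loop matching at $\Lambda_{\rm SS}$ and at $\Lambda_{\rm SUSY}$. The two-loop calculation is presented in Sec.~\ref{sec:two}. In Sec.~\ref{sec:mass}, the loop integrals are evaluated and the size of $m_{\rm L}$ is discussed. A summary is given in Sec.~\ref{sec:sum}.

\section{One-loop Matching}\label{sec:one}

We start from the superpotential $(Y_\nu)_{\alpha i} (L_\alpha H_{\rm u}) N_i - (M_{\rm R})_{ij} N_i N_j/2$, and include the holomorphic soft terms as $\theta^2$ components of the couplings~\cite{Spurion}. Below $\Lambda_{\rm SS}$, lepton number is violated by
\begin{equation}
{\cal W}_\kappa = \frac{1}{2}\,(\kappa - \theta^2 {\cal A})_{\alpha\beta}\,(L_\alpha H_{\rm u})(L_\beta H_{\rm u}) \;.
\end{equation}
The lepton-number-violating K\"ahler operators have higher dimension, and their effects are suppressed by $\Lambda_{\rm SUSY}/\Lambda_{\rm SS}$. By the non-renormalization theorem~\cite{NR}, both matching and running change ${\cal W}_\kappa$ only through the normalization of the superfields. These normalization factors can be absorbed into the Yukawa matrix. Hence, to all orders and at any scale above $\Lambda_{\rm SUSY}$,
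\begin{equation}
\kappa - \theta^2{\cal A} = (Y_0 + \theta^2 Y_1)\, {\cal M}^{-1}(\theta)\, (Y_0 + \theta^2 Y_1)^{\rm T} \;,
\end{equation}
with $3\times 2$ matrices $Y_{0,1}$ and a $2\times 2$ matrix ${\cal M}$. Let $n$ be the unit vector with $Y_0^{\rm T} n = 0$. Then
\begin{equation}
\kappa\, n = 0 \;, \qquad n^{\rm T} {\cal A}\, n = 0 \;.
\label{eq:null}
\end{equation}
This is the argument used for the running in Ref.~\cite{DIS}, and it applies equally to the thresholds. The neutrino mass matrix is $M_\nu = \kappa v_{\rm u}^2$ with $v_{\rm u} = v\sin\beta$, and $|n_\alpha| = |U_{\alpha {\rm L}}|$. To first order, a correction $\delta M_\nu$ generates $m_{\rm L} = |n^{\rm T} \delta M_\nu\, n|$.

Eq.~(\ref{eq:null}) contradicts the result of Ref.~\cite{Zhou}. There, the matching condition of Ref.~\cite{Antusch} is written as
\begin{equation}
\kappa = \kappa_0 - \frac{1}{32\pi^2}\left[\kappa_0 {\cal H}_\nu + {\cal H}_\nu^{\rm T}\kappa_0 + 2\,{\rm Tr}({\cal H}_\nu)\,\kappa_0\right] ,
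\label{eq:zhou}
\end{equation}
with $\kappa_0 = Y_\nu M_{\rm R}^{-1} Y_\nu^{\rm T}$ and ${\cal H}_\nu = Y_\nu Y_\nu^\dagger$. The discrepancy has two sources, and removing either one gives $m_{\rm L} = 0$.
\begin{itemize}
\item A change of flavor basis $Y_\nu \to V Y_\nu$ must lead to $\kappa \to V\kappa V^{\rm T}$. With the above definitions this requires ${\cal H}_\nu\kappa_0 + \kappa_0{\cal H}_\nu^{\rm T}$ in place of the first two terms in the bracket. The corrected $\kappa$ has the form $Y_\nu(\cdots)Y_\nu^{\rm T}$, so its rank is two.

\item For any small matrix $C$, one has
\begin{equation}
\kappa_0 + C\kappa_0 + \kappa_0 C^{\rm T} = (1 + C)\,\kappa_0\,(1 + C)^{\rm T} - C\kappa_0 C^{\rm T} \;.
\end{equation}
The first term on the right has rank two. The smallest singular value of the left-hand side is thus $|n^{\rm T} C\kappa_0 C^{\rm T} n| + {\cal O}(C^3)$. This is the quantity evaluated in Ref.~\cite{Zhou}, where it is indeed quadratic in the loop factor. It cancels against the term $C\kappa_0 C^{\rm T}$ dropped in Eq.~(\ref{eq:zhou}). The danger of such a spurious mass was already noted in Ref.~\cite{DIS}.
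\end{itemize}

We now turn to the matching at $\Lambda_{\rm SUSY}$. A one-loop graph in which an external neutrino enters the $\kappa$ vertex directly has the form $C M_\nu$ or $M_\nu C^{\rm T}$, and does not contribute to $n^{\rm T}\delta M_\nu\, n$. In the other graphs, a neutral particle is exchanged between the two lepton lines. Gauge-boson exchange is proportional to $M_\nu$. This leaves the known sneutrino--gaugino loop~\cite{GH,DHR}.

The sneutrino potential contains $\tilde\nu^{\rm T}{\cal B}\,\tilde\nu/2 + {\rm h.c.}$, with ${\cal B} = v_{\rm u}^2({\cal A} - 2\mu^*\kappa\cot\beta)$. Each gaugino couples to $\tilde\nu^*\nu$ with strength $g_a/\sqrt{2}$, where $g_a = g', g$, and has mass $M_a$. Using Euclidean momenta and $\int_k \equiv \int {\rm d}^4k/\pi^2$, one finds
\begin{equation}
n^{\rm T}\delta M_\nu^{(1)} n = \sum_a \frac{g_a^2 M_a^*}{32\pi^2}\int_k \frac{(Rn)^{\rm T}\,{\cal B}\,(Rn)}{k^2 + |M_a|^2} \;, \qquad R \equiv (k^2 + {\bf m}^2_{\tilde L})^{-1} \;,
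\label{eq:gaugino}
\end{equation}
where ${\bf m}^2_{\tilde L}$ is the soft mass matrix of the slepton doublets. By Eq.~(\ref{eq:null}), this vanishes whenever $n$ is an eigenvector of ${\bf m}^2_{\tilde L}$, whatever the flavor structure of ${\cal A}$. In particular, it vanishes for universal soft terms,
\begin{equation}
{\bf m}^2_{\tilde L} = m^2_{\tilde L}\,{\bf 1} \;, \qquad {\cal A} = A_\kappa\,\kappa \;.
\label{eq:universal}
\end{equation}
The leading contribution is then of two-loop order.

\section{Two-loop Matching}\label{sec:two}

In this section we assume Eq.~(\ref{eq:universal}). Each graph contains two lepton lines, of flavors $\alpha$ and $\beta$, which run from the external neutrinos to the $\kappa$ vertex. A line depends on its flavor only through $y_\tau$. Up to a common factor, the one-particle-irreducible amplitude is therefore
\begin{equation}
(M_\nu)_{\alpha\beta}\left[1 + a\,(\delta_{\alpha\tau} + \delta_{\beta\tau}) + b\,\delta_{\alpha\tau}\delta_{\beta\tau}\right] ,
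\end{equation}
where $a$ starts at one loop with $y_\tau^2$, and $b$ starts at two loops with $y_\tau^4$. The factor $1 + a$ for each $\tau$ index can be absorbed, along with the wave-function factors, into a diagonal matrix $D$. With $P = {\rm Diag}\{0,0,1\}$, the physical mass matrix becomes
\begin{equation}
D\left[M_\nu + \varepsilon\,(M_\nu)_{\tau\tau}P\right]D \;, \qquad \varepsilon = b - a^2 \equiv \frac{y_\tau^4\,F}{(16\pi^2)^2} \;.
\label{eq:eps}
\end{equation}
The quantity $\varepsilon$ is called $z - 1$ in Ref.~\cite{DIS}. Since $D M_\nu D$ has rank two, first-order perturbation theory gives $m_{\rm L} = |\varepsilon|\,\overline{m}$, which is Eq.~(\ref{eq:main}). The four Yukawa vertices in $b$ leave no room for gauge vertices at two loops. For loop momenta far above $M_W$, we may thus set the gauge couplings to zero and expand to order $v^2$.

After suitable sign choices for the fields, the relevant superpotential is
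\begin{equation}
{\cal W} = y_\tau E\,(H^-\nu_\tau + H_{\rm d}^0 e_\tau) + \mu\,(H^+H^- - H_{\rm u}^0H_{\rm d}^0) + \frac{\kappa_{\alpha\beta}}{2}(\nu_\alpha H_{\rm u}^0 + e_\alpha H^+)(\nu_\beta H_{\rm u}^0 + e_\beta H^+) \;,
\end{equation}
with $H^+ \equiv H_{\rm u}^+$ and $H^- \equiv H_{\rm d}^-$. The soft couplings follow from $y_\tau \to y_\tau(1 - \theta^2 A_\tau)$ and $\kappa \to \kappa(1 - \theta^2 A_\kappa)$. The right-handed stau has soft mass $m_{\tilde E}$. The charged scalars of the Higgs sector are the Goldstone boson and the state $H^+\cos\beta + H^{-*}\sin\beta$ of mass $m_A$.

We keep the auxiliary fields ${\sf F}$, normalized so that $\langle{\sf F}{\sf F}^*\rangle = -1$, because all quartic Yukawa interactions are then included automatically. The neutral Higgs backgrounds are $H_{\rm u}^0 = v_{\rm u} + \theta^2\mu^*v_{\rm d}$ and $H_{\rm d}^0 = v_{\rm d} + \theta^2\mu^*v_{\rm u}$, with $v_{\rm d} = v\cos\beta$. We define
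\begin{equation}
\xi \equiv \mu - A_\tau^*\cot\beta \;, \qquad B \equiv A_\kappa - 2\mu^*\cot\beta \;,
\end{equation}
and the functions
\begin{equation}
\begin{aligned}
u_k &= \frac{1}{k^2(k^2 + m_A^2)} \;, & w_k &= \frac{1}{(k^2 + |\mu|^2)(k^2 + m_{\tilde E}^2)} \;, & \ell_k &= \frac{1}{k^2 + m_{\tilde L}^2} \;, \\
\sigma_k &= \frac{m_A^2\cos^2\beta}{k^4(k^2 + m_A^2)} \;, & \eta_k &= \xi\tan\beta\,\sigma_k - A_\tau^* u_k \;.
\end{aligned}
\end{equation}
With $M \equiv (M_\nu)_{\tau\tau}$, the propagators that involve mixing are
\begin{equation}
\begin{aligned}
\langle H^-H^{-*}\rangle &= k^2(u + \sigma) \;, & \langle H^-H^+\rangle &= -k^2\sigma\tan\beta \;, \\
\langle H^-{\sf F}_{H^+}\rangle &= -\mu^*k^2(u + \sigma) \;, & \langle H^-{\sf F}^*_{H^-}\rangle &= \mu\,k^2\sigma\tan\beta \;, \\
\langle\tilde E\tilde e\rangle &= y_\tau v_{\rm u}\,\xi\,\ell/(k^2 + m_{\tilde E}^2) \;, & \langle\tilde E\,{\sf F}_e\rangle &= -y_\tau v_{\rm d}/(k^2 + m_{\tilde E}^2) \;, \\
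\langle\tilde\nu^*\tilde\nu^*\rangle &= -BM\ell^2 \;, & \langle\tilde\nu^*{\sf F}_\nu^*\rangle &= -M\ell \;, \\
\langle\psi_E\psi_e\rangle &= y_\tau v_{\rm d}/k^2 \;, & \langle\bar\psi_\nu\bar\psi_\nu\rangle &= M/k^2 \;, \\
\langle\psi_{H^-}\psi_{H^+}\rangle &= \mu^*/(k^2 + |\mu|^2) \;.
\end{aligned}
\label{eq:prop}
\end{equation}
Each vertex contributes its coefficient in the Lagrangian, and the sum of the graphs equals $-\delta M$. The vertices with two fermions give $-y_\tau$, or $-\kappa_{\tau\tau}v_{\rm u}$ for the coupling of $\nu e H^+$. The only purely bosonic vertices that we need are
\begin{align}
{\cal L} \supset{}& y_\tau\tilde E^*\left(H^{-*}{\sf F}_\nu^* + {\sf F}^*_{H^-}\tilde\nu^* - A_\tau^*H^{-*}\tilde\nu^*\right) \nonumber\\
&+ \kappa_{\tau\tau}v_{\rm u}\,\tilde\nu\left[\tilde e\,{\sf F}_{H^+} + {\sf F}_eH^+ - (B + \mu^*\cot\beta)\,\tilde eH^+\right] .
\label{eq:vert}
\end{align}
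Two chirality-preserving fermion propagators, with momenta $k$ and $k'$ directed along the fermion path, give the numerator $-k\cdot k'$.

The graphs can now be listed. On line $i = 1, 2$, the external neutrino meets a chiral vertex $V_i$ and turns into $E$ and $H^-$. The $E$ line ends on an antichiral vertex $\bar V_i$, from which a doublet lepton runs to the $\kappa$ vertex $K$. The $H^-$ line ends either on an antichiral vertex or on $K$. An antichiral vertex that receives no $H^-$ line takes the neutral background, and its doublet lepton is then charged. A line that connects $V_i$ to $\bar V_i$ is a wave-function correction.

At one loop, the $H^-$ line must therefore end on $K$. The fermion reaches $K$ either through $\psi_E\psi_e$ or through the higgsino, and Eq.~(\ref{eq:prop}) gives
\begin{equation}
a = \frac{y_\tau^2}{16\pi^2}\,\hat a \;, \qquad \hat a = \int_k\left(\sigma_k - \mu^*\xi\,w_k\ell_k\right) .
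\label{eq:a}
\end{equation}
At two loops there are three topologies.
\begin{itemize}
\item In topology $X$, the $H^-$ lines connect $V_1$ to $\bar V_2$ and $V_2$ to $\bar V_1$.
\item In topology $Y$, they connect $V_1$ to $\bar V_2$ and $V_2$ to $K$. The mirror image gives an equal contribution.
\item In topology $Z$, both end on $K$. The graph is then a product of two copies of the loop in Eq.~(\ref{eq:a}). The two $H^+$ legs can be contracted in two ways, so it contributes $2a^2$ to $b$.
\end{itemize}
In $X$ and $Y$, a component graph is fixed by the path of the fermion from $V_1$ to $V_2$, all other lines being bosonic. Each topology admits four paths, and no closed fermion loop can be formed. We let the $E$ lines carry $p$ from $V_1$ to $\bar V_1$ and $q$ from $\bar V_2$ to $V_2$, and set $r = p + q$. The integrands are collected in Table~\ref{tab:graphs}.

\begin{table}[t]
\centering
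\renewcommand{\arraystretch}{1.45}
\begin{tabular}{clcl}
\hline\hline
Graph & Fermion path & Weight & Integrand \\ \hline
$X_1$ & $V_1\bar V_1K\bar V_2V_2$ & 1 & $p\cdot q\;(u + \sigma)_p(u + \sigma)_q/r^2$ \\
$X_2$ & $V_1\bar V_1V_2$ & 2 & $-p\cdot q\;w_q\left[(u + \sigma)_p\ell_r + B\eta_p\ell_r^2\right]$ \\
$X_3$ & $V_1\bar V_2K\bar V_1V_2$ & 1 & $p\cdot q\;w_pw_q/r^2$ \\ \hline
$Y_1$ & $V_1\bar V_2V_2$ & 2 & $p\cdot q\;w_p\ell_r\left[\sigma_q + \xi\ell_p(B\tan\beta\,\sigma_q - \mu^*u_q)\right]$ \\
$Y_2$ & $V_1\bar V_2KV_2$ & 2 & $\mu^*\xi\;p\cdot r\;w_p\ell_pw_q/r^2$ \\
$Y_3$ & $V_1\bar V_1K\bar V_2V_2$ & 2 & $-q\cdot r\;(u + \sigma)_p\,\sigma_q/r^2$ \\
$Y_4$ & $V_1\bar V_1KV_2$ & 2 & $\mu^*\cot\beta\;\eta_pw_q\ell_r$ \\
\hline\hline
\end{tabular}
\caption{Contributions to $b$ in units of $y_\tau^4/(16\pi^2)^2$, to be integrated with $\int_p\int_q$. The weights account for the mirror graphs.}
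\label{tab:graphs}
\end{table}

We spell out the two longest entries. Both $X_2$ and $Y_1$ have three fermionic Yukawa vertices and one bosonic vertex from Eq.~(\ref{eq:vert}). Their integrands in $-\delta M$ are, respectively,
\begin{align}
&(-y_\tau)^3\,\frac{p\cdot q\;w_q}{p^2}\;y_\tau p^2\left[(u + \sigma)_p(-M\ell_r) + \eta_p(-BM\ell_r^2)\right] , \\
&(-y_\tau)^3\,\frac{p\cdot q\;w_p\ell_r}{q^2}\;y_\tau M q^2\left\{\xi\ell_p\left[-\mu^*(u + \sigma)_q + (B\tan\beta + \mu^*)\sigma_q\right] + \sigma_q\right\} .
\end{align}
Each of the other entries is a single product of the factors in Eq.~(\ref{eq:prop}), except for $Y_4$, where the first line of Eq.~(\ref{eq:vert}) supplies $y_\tau p^2\eta_p$.

Adding topology $Z$ and subtracting $a^2$, we have
\begin{equation}
F = X_1 + 2X_2 + X_3 + 2(Y_1 + Y_2 + Y_3 + Y_4) + \hat a^2 \;.
\end{equation}
We are free to exchange $p$ and $q$ in any term. Since $p\cdot r + q\cdot r = r^2$, the $\sigma\sigma$ part of $2Y_3$ cancels that of $\hat a^2$. The terms $\sigma w\ell_r$ cancel between $X_2$ and $Y_1$. The $u\sigma$ terms of $X_1$ and $2Y_3$ combine into
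\begin{equation}
-2\int_p\int_q\frac{q^2u_p\sigma_q}{r^2} = -4\cos^2\beta\int_0^\infty{\rm d}s\,\frac{\ln(1 + s)}{s(1 + s)} = -\frac{2\pi^2}{3}\cos^2\beta \;.
\end{equation}
Here and below we use the angular averages
\begin{equation}
\frac{1}{r^2} \to \frac{1}{\max(p^2, q^2)} \;, \qquad \frac{p\cdot q}{r^2} \to -\frac{1}{2}\,\frac{\min(p^2, q^2)}{\max(p^2, q^2)} \;.
\label{eq:angle}
\end{equation}
The terms that involve superpartners are expressed through seven convergent integrals,
\begin{equation}
\begin{aligned}
T_0 &= \int_p\int_q p\cdot q\left[\frac{u_pu_q + w_pw_q}{r^2} - 2u_pw_q\ell_r\right] , & T_1 &= \int_p\int_q p\cdot q\;u_pw_q\ell_r^2 \;, \\
T_2 &= \int_p\int_q w_p\ell_p\left[\frac{p\cdot r}{r^2}\,w_q - p\cdot q\;u_q\ell_r\right] , & T_3 &= \int_p w_p\ell_p \;, \\
T_4 &= \int_p\int_q u_pw_q\ell_r \;, & T_5 &= \int_p\int_q p\cdot q\;w_p\sigma_q\ell_r(\ell_p - \ell_r) \;, \\
T_6 &= \int_p\int_q\sigma_pw_q(\ell_r - \ell_q) \;.
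\end{aligned}
\label{eq:T}
\end{equation}

One term remains, namely $\int_p\int_q p\cdot q\,\sigma_p\sigma_q/r^2$ from $X_1$. It diverges logarithmically when both momenta become small, and must be completed by the soft region~\cite{Regions}, which is described by the SM with the dimension-five operator. A one-loop correction from either region only changes $D$, so the two regions contribute additively to $\varepsilon$.

In the unitary gauge, the only irreducible soft graph in which both lines depend on flavor is the crossed two-$W$ graph~\cite{Petcov,BabuMa}. Contracting $\gamma^\mu p\!\!\!/\,\gamma^\nu\gamma^\rho q\!\!\!/\,\gamma^\sigma$ with the two $W$ propagators gives, in Euclidean form, $p\cdot q\,\{4 - 3p^2q^2/[(p^2 + M_W^2)(q^2 + M_W^2)]\}/M_W^4$. On each line we keep the flavor-dependent part $1/(p^2 + m_\tau^2) - 1/p^2$ of the charged-lepton propagator. The contribution to $F$ is then
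\begin{equation}
\cos^4\beta\int_p\int_q\frac{p\cdot q}{r^2(p^2 + m_\tau^2)(q^2 + m_\tau^2)}\left[\frac{4}{p^2q^2} - \frac{3}{(p^2 + M_W^2)(q^2 + M_W^2)}\right] ,
\label{eq:soft}
\end{equation}
which has the known form of this graph~\cite{BabuMa,Aparici}.

For $M_W^2 \ll p^2, q^2 \ll m_A^2$, the hard and soft integrands both reduce to $\cos^4\beta\;p\cdot q/(p^4q^4r^2)$. This also holds in $d$ dimensions, because the leading term of Eq.~(\ref{eq:soft}) comes from the longitudinal parts of both $W$ propagators, whose Dirac algebra does not depend on $d$. Neither integral has a subdivergence. We may therefore join them at $\max(p^2, q^2) = \Lambda^2$, with $M_W \ll \Lambda \ll m_A$. By Eq.~(\ref{eq:angle}), the two parts are $-\cos^4\beta$ times
\begin{align}
\text{hard:}&\quad \int_{\Lambda^2/m_A^2}^\infty{\rm d}s\,\frac{\ln(1 + s)}{s^2(1 + s)} = \ln\frac{m_A^2}{\Lambda^2} + 1 - \frac{\pi^2}{6} \;, \\
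\text{soft:}&\quad 4N(m_\tau) - 3N(M_W) \;, \qquad N(m) = \int_0^{\Lambda^2/m^2}{\rm d}s\,\frac{s - \ln(1 + s)}{s(1 + s)} = \ln\frac{\Lambda^2}{m^2} - \frac{\pi^2}{6} \;,
\end{align}
up to power corrections. The scale $\Lambda$ drops out of the sum, and we arrive at
\begin{equation}
\boxed{\begin{aligned}
F ={}& T_0 + 2A_\tau^*B\,T_1 + 2\mu^*\xi\,(T_2 + T_6) + (\mu^*\xi\,T_3)^2 - 2\mu^*A_\tau^*\cot\beta\;T_4 + 2\xi B\tan\beta\;T_5 \\
&- \frac{2\pi^2}{3}\cos^2\beta - \cos^4\beta\left[\ln\frac{m_A^2}{M_W^2} + 4\ln\frac{M_W^2}{m_\tau^2} + 1 - \frac{\pi^2}{3}\right] .
\end{aligned}}
\label{eq:F}
\end{equation}
This result passes several checks, which together relate the signs of all the entries in Table~\ref{tab:graphs}.
\begin{itemize}
\item For supersymmetric propagators one has $u = w$, $\ell = 1/k^2$ and $\sigma = 0$. Without the $A$ terms, $X_1 + 2X_2 + X_3$ then vanishes at the level of the integrand, as the non-renormalization theorem demands. The same cancellation makes $F$ ultraviolet finite for any soft masses.

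\item If the superpartners are removed, $X_1$ behaves as $-\ln\Lambda_{\rm UV}^2$. This corresponds to the term $2y_\tau^4P\kappa P/(16\pi^2)^2$ in ${\rm d}\kappa/{\rm d}\ln Q$, where $Q$ is the renormalization scale. It reproduces the coefficient found in Refs.~\cite{DIS,ILZ}.

\item The couplings of a soft Goldstone boson must cancel among the graphs. Indeed, each term linear in $\sigma$ appears with a factor $q^2$, $\ell_p - \ell_r$ or $\ell_r - \ell_q$, which vanishes with the momentum carried by $\sigma$. This relates $X_1$ to $Y_3$, $X_2$ to $Y_1$, and $Y_4$ to $\hat a^2$. In particular, the infrared divergence of Eq.~(\ref{eq:a}) drops out.

\item With supersymmetric propagators, the terms linear in the antichiral auxiliary backgrounds must come from a K\"ahler potential proportional to $\bar y_\tau^2\bar H_{\rm d}^0$. Its $\bar\theta^2$ component is proportional to $\mu v_{\rm u} - 2A_\tau^*v_{\rm d}$. In this limit $T_2 = T_4$, so that $Y_1$, $Y_2$ and $Y_4$ do combine into $2\mu^*(\mu - 2A_\tau^*\cot\beta)\,T_4$.
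\end{itemize}

\section{Smallest Neutrino Mass}\label{sec:mass}

To evaluate $F$ for arbitrary masses, we use the minimally subtracted vacuum integrals. At one loop, $\int_p(p^2 + x)^{-1}$ gives $J(x) = x(\ln x - 1)$. At two loops, $\int_p\int_q[(p^2 + x_1)(q^2 + x_2)(r^2 + x_3)]^{-1}$ gives a symmetric function which, for $x_{1,2} \leq x_3$, reads~\cite{FJJ}
\begin{align}
I ={}& \tfrac{1}{2}(x_1 - x_2 - x_3)\ln x_2\ln x_3 + \tfrac{1}{2}(x_2 - x_1 - x_3)\ln x_1\ln x_3 \nonumber\\
&+ \tfrac{1}{2}(x_3 - x_1 - x_2)\ln x_1\ln x_2 + \sum_i x_i\left(2\ln x_i - \tfrac{5}{2}\right) \nonumber\\
&- \frac{\Delta}{2}\left[2\ln\rho_+\ln\rho_- - \ln\frac{x_1}{x_3}\ln\frac{x_2}{x_3} - 2\,{\rm Li}_2(\rho_+) - 2\,{\rm Li}_2(\rho_-) + \frac{\pi^2}{3}\right] ,
\end{align}
where $\Delta^2 = (x_3 - x_1 - x_2)^2 - 4x_1x_2$ and $\rho_\pm = (x_3 \pm x_1 \mp x_2 - \Delta)/(2x_3)$. From $2p\cdot q = r^2 - p^2 - q^2$, the same integral with the numerator $p\cdot q$ is
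\begin{equation}
{\cal K}(x_1; x_2; x_3) = \tfrac{1}{2}\left[J(x_1)J(x_2) - J(x_1)J(x_3) - J(x_2)J(x_3) + (x_1 + x_2 - x_3)\,I\right] .
\end{equation}
Let a list of masses in one slot denote a product of propagators. It is reduced by $\Phi(xx') = [\Phi(x) - \Phi(x')]/(x' - x)$, with a derivative for equal arguments. Writing $({\sf A}, {\sf H}, {\sf E}, {\sf L}) = (m_A^2, |\mu|^2, m_{\tilde E}^2, m_{\tilde L}^2)$, we read off from Eq.~(\ref{eq:T})
\begin{equation}
\begin{aligned}
T_0 &= {\cal K}(0{\sf A}; 0{\sf A}; 0) + {\cal K}({\sf HE}; {\sf HE}; 0) - 2\,{\cal K}(0{\sf A}; {\sf HE}; {\sf L}) \;, \\
T_1 &= {\cal K}(0{\sf A}; {\sf HE}; {\sf LL}) \;, \qquad T_3 = J({\sf HEL}) \;, \qquad T_4 = I(0{\sf A}; {\sf HE}; {\sf L}) \;, \\
T_2 &= {\cal K}({\sf HEL}; {\sf HE}; 0) + I({\sf HE}; {\sf HE}; 0) - m_{\tilde L}^2\,I({\sf HEL}; {\sf HE}; 0) - {\cal K}({\sf HEL}; 0{\sf A}; {\sf L}) \;, \\
T_5 &= m_A^2\cos^2\beta\left[{\cal K}({\sf HEL}; 00{\sf A}; {\sf L}) - {\cal K}({\sf HE}; 00{\sf A}; {\sf LL})\right] , \\
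T_6 &= m_A^2\cos^2\beta\left[I(00{\sf A}; {\sf HE}; {\sf L}) - J(00{\sf A})\,J({\sf HEL})\right] .
\end{aligned}
\label{eq:closed}
\end{equation}
In $T_6$, the second zero is taken as a limit in the difference. The subtraction terms and the unit of mass drop out of these convergent combinations. Eqs.~(\ref{eq:F}) and (\ref{eq:closed}) give $F$ in closed form.

Since $T_5$ and $T_6$ are proportional to $\cos^2\beta$, the function introduced in Ref.~\cite{DIS} is
\begin{equation}
f = \lim_{\tan\beta\to\infty}F = T_0 + 2A_\tau^*A_\kappa\,T_1 + 2|\mu|^2T_2 + |\mu|^4T_3^2 \;.
\label{eq:f}
\end{equation}
Its coefficients have fixed signs for all masses: $T_0 \leq 0$, $T_1 < 0$ and $T_2 > 0$. To see this, write
\begin{equation}
T_0 = \int_p\int_q\frac{p\cdot q}{r^2}(u - w)_p(u - w)_q + 2\int_p\int_q p\cdot q\;u_pw_q\left(\frac{1}{r^2} - \ell_r\right) .
\label{eq:T0}
\end{equation}
The first term is non-positive, because the ratio in Eq.~(\ref{eq:angle}) equals $\exp(-|\ln p^2 - \ln q^2|)$, which is a positive-definite kernel. Next, the angular average of $p\cdot q\,\ell_r$ is $-2p^2q^2/(\Sigma + \sqrt{\Sigma^2 - 4p^2q^2})^2$, with $\Sigma = p^2 + q^2 + m_{\tilde L}^2$. It is negative and increases with $m_{\tilde L}^2$, while the average of $p\cdot r/r^2$ is positive. This fixes the remaining signs. The $\mu$ terms thus always counteract $T_0$, and $f$ can pass through zero.

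For illustration, consider $m_A = |\mu| = m_{\tilde L} = m_{\tilde E} = m$. We set $m = 1$, $s = p^2$ and $\lambda = x(1 - x)$, and denote $\int_0^1{\rm d}x$ by an overline. Then $w = \ell^2$, and the inner integrals are
\begin{equation}
\begin{aligned}
&\int_q\ell_q^2\ell_r = \tfrac{1}{2}\,\overline{(1 + \lambda s)^{-1}} \;, \qquad \int_q p\cdot q\,\ell_q^2\ell_r^2 = 2\int_q p\cdot q\,\ell_q^3\ell_r = -\tfrac{s}{2}\;\overline{\lambda(1 + \lambda s)^{-2}} \;, \\
&\int_q p\cdot q\,\ell_q^2\left(r^{-2} - \ell_r\right) = \overline{(1 + xs)^{-1}} - \overline{(1 + \lambda s)^{-1}} \;, \qquad \int_q\frac{p\cdot r}{r^2}\,\ell_q^2 = \frac{1 + s}{s}\ln(1 + s) - 1 \;.
\end{aligned}
\end{equation}
The outer integrals involve a single new constant,
\begin{equation}
G \equiv \int_0^\infty\frac{{\rm d}s}{1 + s}\;\overline{(1 + \lambda s)^{-1}} = \frac{4}{\sqrt{3}}\,{\rm Cl}_2\!\left(\frac{\pi}{3}\right) \approx 2.3439 \;, \qquad \int_0^\infty\frac{s\,{\rm d}s}{1 + s}\;\overline{\lambda(1 + \lambda s)^{-2}} = \frac{G}{3} \;,
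\end{equation}
where ${\rm Cl}_2$ is the Clausen function. The second relation follows by integrating the $x$-derivative of $(2x - 1)\lambda\ln\lambda/(1 - \lambda)$. The two terms of Eq.~(\ref{eq:T0}) equal $3/2 - \pi^2/6$ and $\pi^2/3 - 2G$. Altogether,
\begin{equation}
\begin{gathered}
T_0 = \frac{3}{2} + \frac{\pi^2}{6} - 2G \;, \quad T_1 = -\frac{G}{6} \;, \quad T_2 = \frac{1}{2} + \frac{G}{12} \;, \quad T_3 = \frac{1}{2} \;, \\
T_4 = \frac{G}{2} \;, \quad T_5 = \frac{3 - G}{12}\cos^2\beta \;, \quad T_6 = \frac{2 - G}{2}\cos^2\beta \;.
\end{gathered}
\label{eq:deg}
\end{equation}
Restoring $m$, we obtain
\begin{equation}
f = \frac{11}{4} + \frac{\pi^2}{6} - \frac{11}{6}\,G - \frac{G}{3}\,\frac{A_\tau^*A_\kappa}{m^2} \approx 0.098 - 0.781\,\frac{A_\tau^*A_\kappa}{m^2} \;.
\label{eq:fdeg}
\end{equation}
For a degenerate spectrum without $A$ terms, $f$ is ten times smaller than the order-one value assumed so far, and the terms suppressed by $\cos^2\beta$ remain important even at $\tan\beta = 10$.

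In the NO case we take $\theta_{12} = 33.44^\circ$, $\theta_{13} = 8.57^\circ$, $\theta_{23} = 49^\circ$ and $\delta = 195^\circ$~\cite{Esteban}, which give $|U_{\tau i}|^2 \approx (0.245, 0.334, 0.421)$. As the Majorana phase varies, $\overline{m}$ runs from $4.5$ to $5.9~{\rm meV}$. With $y_\tau\cos\beta = 0.010$, Eq.~(\ref{eq:main}) becomes
\begin{equation}
m_1 \approx (1.8 - 2.4)\times 10^{-11}~{\rm eV}\cdot|F|\cdot\left(\frac{1 + \tan^2\beta}{101}\right)^2 .
\label{eq:num}
\end{equation}
Some values that follow from Eqs.~(\ref{eq:F}) and (\ref{eq:deg}) are listed in Table~\ref{tab:num}. The same $F$ applies to the IO case, where only $\overline{m}$ changes.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccccc}
\hline\hline
$(A_\tau, A_\kappa)/m$ & $(0, 0)$ & $(1, -1)$ & $(1, 1)$ & $(1, 2)$ \\ \hline
$F$ & $0.023$ & $0.53$ & $-1.01$ & $-1.78$ \\
$m_1/(10^{-11}~{\rm eV})$ & $0.04 - 0.06$ & $1.0 - 1.3$ & $1.8 - 2.4$ & $3.3 - 4.3$ \\
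\hline\hline
\end{tabular}
\caption{The two-loop mass in the NO case, for $\tan\beta = 10$ and $m_A = \mu = m_{\tilde L} = m_{\tilde E} = m = 10~{\rm TeV}$, with soft terms that are universal at this scale.}
\label{tab:num}
\end{table}

We close this section with two extensions.
\begin{itemize}
\item If universality is violated, Eq.~(\ref{eq:gaugino}) must be added. Suppose that the $\tau$ doublet has mass $m_{\tilde L}$, that the other two have mass $m_0$, and that ${\cal B} = B_0M_\nu + \Delta A\,(PM_\nu + M_\nu P)$. Inserting $Rn = n/(k^2 + m_0^2) + \Delta\ell\,Pn$, with $\Delta\ell = \ell_k - 1/(k^2 + m_0^2)$, we find $m_{\rm L} = |\varepsilon + \varepsilon_1|\,\overline{m}$, where
\begin{equation}
\varepsilon_1 = \sum_a\frac{g_a^2M_a^*}{32\pi^2}\int_k\frac{\Delta\ell\,\left(B_0\,\Delta\ell + 2\,\Delta A\,\ell_k\right)}{k^2 + |M_a|^2} \;.
\label{eq:eps1}
\end{equation}
A sizable splitting makes this term dominant. For $M_a = B_0 = m_{\tilde L} = m_0/\sqrt{2}$ and $\Delta A = 0$, one gets $\varepsilon_1 = (g^2 + g'^2)(7/2 - 5\ln 2)/(32\pi^2)$, so that $m_1 \approx 3\times 10^{-7}~{\rm eV}$.

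If instead universality holds at a high scale $\Lambda_0$, the running~\cite{Primer,DIS} induces $m_{\tilde L}^2 - m_0^2 \approx -2\tau S$ and $\Delta A \approx -2\tau A_\tau$. Here $\tau = y_\tau^2\ln(\Lambda_0/\Lambda_{\rm SUSY})/(16\pi^2)$ and $S = m_{\tilde L}^2 + m_{\tilde E}^2 + m_{H_{\rm d}}^2 + |A_\tau|^2$. For $M_a = m_{\tilde L} = m$, the leading logarithm is
\begin{equation}
\varepsilon_1 \approx \frac{g^2 + g'^2}{96\pi^2}\,\tau^2\,\frac{S}{m^3}\left(\frac{B_0S}{m^2} - 4A_\tau\right) .
\end{equation}
This is formally a three-loop term. For $\Lambda_0$ near the unification scale it is comparable to $\varepsilon$, as estimated in Ref.~\cite{DIS}, and it should be added to the values of $\varepsilon$ behind Table~\ref{tab:num}.

\item The term $4\ln(M_W^2/m_\tau^2)$ in Eq.~(\ref{eq:F}) arises below the weak scale, from two insertions of the Fermi interaction. It is implicit in the two-$W$ integral of Refs.~\cite{BabuMa,Aparici}, but it is not captured by the RG analyses~\cite{DIS,XingZhang,ILZ}, which stop at the weak scale. Since it is independent of the heavy fields, it is also present in the MSM without SUSY. There it adds $4\ln(M_W/m_\tau) \approx 15$ to $\ln(\Lambda_{\rm SS}/M_W) \approx 28$ for $\Lambda_{\rm SS} = 10^{14}~{\rm GeV}$, and raises $m_{\rm L}$ by about one half.
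\end{itemize}

\section{Summary}\label{sec:sum}

We have calculated the smallest neutrino mass in the supersymmetric minimal seesaw model. Supersymmetric matching at the seesaw scale leaves it at zero. The range $[10^{-10}, 10^{-8}]~{\rm eV}$ obtained in Ref.~\cite{Zhou} results from a misplaced transposition combined with a truncated wave-function factor.

The mass is generated when the superpartners decouple. For universal soft terms it starts at two loops, and is given by Eqs.~(\ref{eq:main}), (\ref{eq:F}) and (\ref{eq:closed}) for arbitrary superpartner masses, phases and $\tan\beta$. These formulas turn the order-of-magnitude estimate of Ref.~\cite{DIS} into a prediction in terms of the oscillation parameters, the Majorana phase and the soft terms. For the degenerate spectra of Table~\ref{tab:num}, $m_1$ lies between $4\times 10^{-13}$ and $4\times 10^{-11}~{\rm eV}$. A splitting of the slepton masses adds the one-loop term in Eq.~(\ref{eq:gaugino}), which can exceed $10^{-7}~{\rm eV}$.

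We have not computed the two-loop terms proportional to the violation of universality. When this violation is induced by running, they are three-loop effects with one logarithm fewer than $\varepsilon_1$. They would be the next step in improving the accuracy of the result.

\end{document}
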